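\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pack}{\mathcal{M}}
\newcommand{\Cov}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tn}{\mathbf{t}_n}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof of the $L_p$-norm Sauer-Shelah Lemma\\
for Margin Multi-category Classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guermeur's $L_p$-norm Sauer-Shelah lemma bounds the covering numbers of a
margin multi-category classifier in terms of the fat-shattering dimensions of
its components. Its difficult part is a packing bound which, for finite $p$,
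does not depend on the number of points. We prove this bound by an averaging
argument applied to one potential, the generating function of the
probabilities that $k$ random threshold tests are shattered. The argument
needs no extraction of a subsample, no concentration inequality and no
discretization. It improves the constants and involves the dimension at scale
$\epsilon/4$ instead of $\epsilon/45$. As a complement, the same potential
gives a short proof of the entropy bound of Mendelson and Vershynin.
\end{abstract}

\section{Introduction}

Bounds on the probability of error of a margin classifier usually pass from
covering numbers to a combinatorial dimension. For classifiers with $C$
categories, Guermeur \cite{Gue16} carried out this step in the $L_p$-norms,
and obtained guaranteed risks that grow sublinearly with $C$. His master
lemma has two parts: a decomposition lemma, which reduces the problem to
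real-valued functions, and a generalized Sauer-Shelah lemma, which is
\emph{dimension free} when $p$ is finite.

In \cite{Gue16}, as in \cite{MenVer03,MusLauGue19}, the dimension-free bound
is reached indirectly. One first proves an estimate for discretized functions
that depends on the number of points. One then shows that a separated class
remains separated on a small random subsample. The size of this subsample
depends on the cardinality to be bounded, so that an implicit inequality
remains to be solved.

This article gives a direct proof. Rather than counting shattered sets, we
weight them by their probabilities, so that the number of points never
appears. A separated class then has a large subclass whose weight is smaller
by a factor $3/4$, and iterating this observation gives the bound.

Section~\ref{sec:framework} fixes the notation. Section~\ref{sec:master}
contains the whole proof of the master lemma, followed by a comparison with
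earlier proofs and by the sources of the ideas used.
Sections~\ref{sec:infty} and~\ref{sec:two} return to the guaranteed risks in
the $L_\infty$ and $L_2$-norms, and Section~\ref{sec:conclusions} concludes.
The appendix serves Section~\ref{sec:two} only. Statements of \cite{Gue16} are
numbered as in its arXiv version of September 2016.

\section{Margin multi-category classifiers}
\label{sec:framework}

\subsection{Theoretical framework}

The setting is that of \cite{Gue07,Gue16}. Descriptions belong to a set
$\mathcal{X}$ and categories to $\{1,\dots,C\}$, with $C\ge3$. We write
$\mathcal{Z}=\mathcal{X}\times\{1,\dots,C\}$.

\begin{definition}[Classes $\G$, $\F_\G$ and $\F_{\G,\gamma}$]
\label{def:classes}
Let $\G=\prod_{k=1}^C\G_k$, where each $\G_k$ is a uniform Glivenko-Cantelli
class of functions from $\mathcal{X}$ into $[-M_\G,M_\G]$, with $M_\G\ge1$.
For $g\in\G$ and $\gamma\in(0,1]$, set
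\[
f_g(x,y)=\frac12\Big(g_y(x)-\max_{l\ne y}g_l(x)\Big),\qquad
\pi_\gamma(u)=\min\big(\gamma,\max(0,u)\big).
\]
Then $\F_\G=\{f_g: g\in\G\}$ and
$\F_{\G,\gamma}=\{\pi_\gamma\circ f_g: g\in\G\}$.
\end{definition}

\subsection{Scale-sensitive capacity measures}

Let $\F$ be a class of functions from a set $\T$ into $[-M,M]$, with $M>0$.
We write $u_+=\max(u,0)$.

\begin{definition}[Covering and packing numbers]
For $\tn=(t_i)_{1\le i\le n}\in\T^n$ and $p\in[1,\infty]$, let
$\mu=\frac1n\sum_{i}\delta_{t_i}$ and $d_{p,\tn}(f,f')=\|f-f'\|_{L_p(\mu)}$.
A subset of $\F$ is an \emph{$\epsilon$-net} if every $f\in\F$ is at distance
less than $\epsilon$ from one of its elements. It is
\emph{$\epsilon$-separated} if its elements are at mutual distances at least
$\epsilon$. The least size of an $\epsilon$-net is
$\Cov(\epsilon,\F,d_{p,\tn})$, and the supremum of the sizes of the finite
$\epsilon$-separated subsets is $\Pack(\epsilon,\F,d_{p,\tn})$. The suprema of
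these numbers over $\tn$ are $\Cov_p(\epsilon,\F,n)$ and
$\Pack_p(\epsilon,\F,n)$.
\end{definition}
All our nets are thus proper in the sense of \cite{Gue16}. A maximal
$\epsilon$-separated subset is an $\epsilon$-net, so $\Cov\le\Pack$.

\begin{definition}[Fat-shattering dimension]
For $\eta>0$, the dimension $\eta\text{-}\dim(\F)$ is the largest $k$ for
which there are distinct points $t_1,\dots,t_k\in\T$ and levels
$b_1,\dots,b_k\in[-M,M]$ such that, for every $l\in\{-1,1\}^k$, some $f\in\F$
satisfies $l_j(f(t_j)-b_j)\ge\eta$ for all $j$.
\end{definition}
This dimension is nonincreasing in $\eta$. It is finite at every scale for a
bounded uniform Glivenko-Cantelli class \cite[Theorem~2.5]{AloBenCesHau97},
and this is the only property of such classes that we need.

\section{$L_p$-norm Sauer-Shelah Lemma}
\label{sec:master}

\subsection{Master lemma}

The two lemmas below contain Lemmas~1 and~2 of \cite{Gue16}, respectively.

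\begin{lemma}[Decomposition lemma]
\label{lem:decomposition}
Let $\G$ be as in Definition~\ref{def:classes}. Let $\gamma\in(0,1]$,
$\epsilon>0$, $p\in[1,\infty]$,
$\mathbf{z}_m=((x_i,y_i))_{1\le i\le m}\in\mathcal{Z}^m$ and
$\mathbf{x}_m=(x_i)_{1\le i\le m}$. Then
\[
\Cov(\epsilon,\F_{\G,\gamma},d_{p,\mathbf{z}_m})
\le\Cov(\epsilon,\F_{\G},d_{p,\mathbf{z}_m})
\le\prod_{k=1}^C\Cov\Big(\frac{\epsilon}{C^{1/p}},\G_k,d_{p,\mathbf{x}_m}\Big).
\]
\end{lemma}

\begin{proof}
The first inequality holds because $\pi_\gamma$ is $1$-Lipschitz. For the
second, note that $|f_g(x,y)-f_{g'}(x,y)|\le\max_k|g_k(x)-g'_k(x)|$. Bounding
a maximum of $p$-th powers by their sum when $p$ is finite, we get
\[
d_{p,\mathbf{z}_m}(f_g,f_{g'})\le C^{1/p}\max_k d_{p,\mathbf{x}_m}(g_k,g'_k).
\]
So $g\mapsto f_g$ maps a product of $(\epsilon/C^{1/p})$-nets of the classes
$\G_k$ onto an $\epsilon$-net of $\F_\G$.
\end{proof}

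In the next statement, the right-most expressions are the bounds of
\cite{Gue16}.

\begin{lemma}[Generalized Sauer-Shelah lemma]
\label{lem:sauer}
Let $\F$ be a class of functions from $\T$ into $[-M,M]$ whose dimensions
$d(\eta)=\eta\text{-}\dim(\F)$ are finite. Let $\epsilon\in(0,2M]$, $n\ge1$
and $d=d(\epsilon/4)$. For $p\in[1,\infty)$, set $Q=17(2M/\epsilon)^p$ and
$K=\lceil(p+2)\log_2\lceil112M/\epsilon\rceil\rceil$. Then
\begin{equation}
\label{eq:finite}
\Pack_p(\epsilon,\F,n)\le Q^{\frac52d\log_2Q}
\le2^{2(K+1)}\left(\frac{6272eK}{3}
\Big(\frac{2M}{\epsilon}\Big)^{2p+1}\right)^{2Kd(\epsilon/45)}.
\end{equation}
If $1\le d\le4Mn/\epsilon$, then moreover
\begin{equation}
\label{eq:infinite}
\Pack_\infty(\epsilon,\F,n)
\le\Big(\frac{8Mn}{\epsilon}\Big)^{d\log_2\frac{4Men}{d\epsilon}}
\le2\Big(\frac{16M^2n}{\epsilon^2}\Big)^{d\log_2\frac{4Men}{d\epsilon}}.
\end{equation}
\end{lemma}

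\begin{proof}
The right-hand inequalities come from $2M/\epsilon\ge1$. This is immediate
for \eqref{eq:infinite}. In \eqref{eq:finite}, the large parenthesis is at
least $Q^2$, while $K\ge\log_2Q$ and $d(\epsilon/45)\ge d$. To prove the
left-hand inequalities, fix $\tn$ and set $\eta=\epsilon/4$.

\medskip\noindent\textbf{Tests.}
A \emph{test} is a pair $\omega=(t,b)\in\{t_1,\dots,t_n\}\times[-M,M]$. It
defines two disjoint \emph{sides} in any finite set $H\subset\F$:
\[
H_\omega^+=\{f\in H: f(t)\ge b+\eta\},\qquad
H_\omega^-=\{f\in H: f(t)\le b-\eta\}.
\]
It \emph{separates} two functions if they lie on opposite sides. For
$|H|\ge2$, let
\[
q_\omega=\min\big(|H^+_\omega|,|H^-_\omega|\big)/|H|\le1/2.
\]
Among the $\binom{|H|}2$ pairs of $H$, the test separates
$|H^+_\omega||H^-_\omega|\le q_\omega|H|(|H|-1)$. Hence
\begin{equation}
\label{eq:balance}
\begin{gathered}
\text{if a random test separates each pair of $H$}\\
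\text{with probability at least $\alpha$, then $\E q_\omega\ge\alpha/2$.}
\end{gathered}
\end{equation}

Say that $H$ \emph{shatters} a sequence $s$ of tests if, however one chooses
a side of each test, some $f\in H$ lies on all the chosen sides. Let
$\chi_H(s)$ be $1$ in that case and $0$ otherwise. The empty sequence is
shattered exactly when $H\ne\emptyset$. A shattered sequence cannot contain
two tests $(t,b)$ and $(t,b')$ at the same point: if $b\le b'$, then
$f(t)\le b-\eta$ excludes $f(t)\ge b'+\eta$. Its length is therefore at most
$d$. Furthermore,
\begin{equation}
\label{eq:split}
\chi_{H^+_\omega}(s)+\chi_{H^-_\omega}(s)\le\chi_H(s)+\chi_H(s,\omega).
\end{equation}
Indeed, if one side shatters $s$ then so does $H$, and if both do then $H$
also shatters $(s,\omega)$.

\medskip\noindent\textbf{First case: $p<\infty$.}
Let $A=16(2M/\epsilon)^p$. Draw tests at random by taking $t$ with law $\mu$
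and, independently, $b$ uniform on $[-M,M]$. With $\omega_1,\omega_2,\dots$
independent random tests and $\omega$ a fixed one, define
\[
\Phi(H)=\sum_{k\ge0}A^k\,\E\chi_H(\omega_1,\dots,\omega_k),\qquad
\Phi_\omega(H)=\sum_{k\ge0}A^k\,\E\chi_H(\omega_1,\dots,\omega_k,\omega).
\]
The events involved are measurable since $H$ is finite, and the terms with
$k>d$ vanish. For $H\ne\emptyset$, the definitions and \eqref{eq:split} give
\begin{gather}
\label{eq:mean}
\Phi(H)=1+A\,\E_\omega\Phi_\omega(H)\le(1+A)^d,\\
\label{eq:potential}
\Phi(H^+_\omega)+\Phi(H^-_\omega)\le\Phi(H)+\Phi_\omega(H).
\end{gather}

Let $H$ be $\epsilon$-separated with $|H|\ge2$. For distinct $f,f'\in H$, put
$x=|f(t)-f'(t)|/(2M)\le1$ and $a=\epsilon/(4M)\le1/2$. Given $t$, the random
test separates $f$ and $f'$ with probability $(x-a)_+$. Now
$x^p\le a^p+2(x-a)_+$: this is clear for $x\le a$ and for $x=1$, and it
follows on $[a,1]$ by convexity. Since $\E x^p\ge(2a)^p$, the probability of
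separation is
\[
\E(x-a)_+\ge\frac{(2a)^p-a^p}2\ge\frac{(2a)^p}4=\frac4A.
\]
Thus $\E q_\omega\ge2/A$ by \eqref{eq:balance}, whereas
$\E_\omega\Phi_\omega(H)/\Phi(H)\le1/A$ by \eqref{eq:mean}. Consequently, some
test $\omega$ satisfies
\[
\frac1A+\frac{\Phi_\omega(H)}{\Phi(H)}\le q_\omega\le\frac12.
\]
Both its sides have at least $|H|/A$ elements, and by \eqref{eq:potential}
their potentials add up to at most $\frac32\Phi(H)$. So one of them, $H'$,
satisfies
\[
|H'|\ge|H|/A,\qquad\Phi(H')\le\tfrac34\Phi(H).
\]
Replace $H$ by $H'$, and repeat as long as at least two functions remain. The
potential starts at most at $Q^d$ and stays at least $1$. A singleton is
therefore reached after $J\le d\log_{4/3}Q\le\frac52d\log_2Q$ steps, and
$|H|\le A^J\le Q^J$. This proves \eqref{eq:finite}.

\medskip\noindent\textbf{Second case: $p=\infty$.}
Keep only the tests with levels $b=-M+(2j-1)\eta$, for integers
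$1\le j\le M/\eta$. There are at most $N=4Mn/\epsilon$ of them. Every
subinterval of $[-M,M]$ of length $\epsilon=4\eta$ contains one of the
intervals $[b-\eta,b+\eta]$, so each pair of an $\epsilon$-separated set $H$
is separated by one of these tests. If $|H|\ge2$, then \eqref{eq:balance},
applied to the uniform law on these tests, provides one with
$q_\omega\ge1/(2N)$.

Let $\Psi(H)$ be the number of sets of such tests shattered by $H$. Neither
side of $\omega$ shatters a set containing $\omega$. Summing \eqref{eq:split}
over the other sets thus gives $\Psi(H^+_\omega)+\Psi(H^-_\omega)\le\Psi(H)$.
So one side $H'$ has $|H'|\ge|H|/(2N)$ and $\Psi(H')\le\Psi(H)/2$, and the
same iteration yields $|H|\le(2N)^{\log_2\Psi(H)}$. Finally, a shattered set
$s$ has $|s|\le d\le N$. Summing over all sets $s$ of these tests,
\[
\Psi(H)\le\sum_s\Big(\frac dN\Big)^{|s|-d}
\le\Big(\frac Nd\Big)^d\Big(1+\frac dN\Big)^N\le\Big(\frac{eN}d\Big)^d,
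\]
which proves \eqref{eq:infinite}.
\end{proof}

\begin{remark}
\label{rem:range}
A condition on $d$ in \eqref{eq:infinite} is left implicit in \cite{Gue16}.
One is necessary, because the right-most expression is undefined for $d=0$
and smaller than $1$ for $d\ge8Men/\epsilon$. Ours includes the usual range
$1\le d\le n$, and it leaves no class uncovered. Shattered sequences have
length at most $n$, so the proof allows $d$ to be replaced by $\min(d,n)$. If
$d=0$, then no test separates two functions, and the packing numbers are at
most $1$.
\end{remark}

\subsection{Comparison with the state of the art}

For finite $p$, the proof in \cite{Gue16} rests on four auxiliary results: an
extraction lemma derived from Bernstein's inequality, two discretization
lemmas, and an extension of a counting lemma of Bartlett and Long
\cite{BarLon95}. It distinguishes two cases according to the size of $n$, and
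in each it solves an inequality with $|H|$ on one side and a power of
$\ln|H|$ on the other.

The $L_2$ proof of Mendelson and Vershynin \cite{MenVer03} uses a small
deviation lemma and a separating tree to count shattered sets, and it also
requires discretization, extraction and an implicit inequality. Musayeva,
Lauer and Guermeur \cite{MusLauGue19} extended it to integers $p\ge3$. These
bounds have one logarithm fewer than \eqref{eq:finite}, a point to which we
return in Section~\ref{sec:two}. The dimension-free bound of
\cite{MusLauGue19} involves the scale $\epsilon/(36p)$, so it does not
contain \eqref{eq:finite}.

A third route is available from recent work of Alon, Hanneke, Moran and
Waknine \cite{AloHanMorWak26}. They cover a partial binary class of VC
dimension $d$, at accuracy $\alpha$, by $\exp(O(d\log^2(1/\alpha)))$
functions. Tests turn $\F$ into such a class, so their theorem leads to the
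order of magnitude in \eqref{eq:finite}, with an unspecified constant in the
exponent. Its proof uses sample compression, fractional covers and an
$\epsilon$-net theorem for partial classes. The first case above needs none
of the tools of these three routes: beyond \eqref{eq:split}, it uses one
convexity inequality and the linearity of expectation.

Several of its ingredients are borrowed. Inequality~\eqref{eq:split} is the
step behind Pajor's form of the Sauer-Shelah lemma \cite{Paj85}, brought to
real-valued functions in \cite{AloBenCesHau97}. Drawing a point together with
a uniform level is classical for classes of subgraphs \cite{Pol84}. The
probability that $k$ random points are shattered was used by Hanneke
\cite{Han12} in active learning. Goel, Hanneke, Moran and Shetty
\cite{GoeHanMorShe23} used it, with the binary form of \eqref{eq:split}, as a
potential for sequential prediction. Moving to the side that shatters less is
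the device of the disambiguation theorem of Alon, Hanneke, Holzman and Moran
\cite{AloHanHolMor21}. What we add is the use of the generating function
$\Phi$ to bound packing numbers, with \eqref{eq:mean} taking the place of
extraction. The second case is a rearrangement of the argument of
\cite{AloBenCesHau97}, which \cite{Gue16} cites, and is included for
completeness. Sharper results in the $L_\infty$-norm can be found in
\cite{RudVer06,AiyManMorShaWak26}.

\section{Bound based on the $L_\infty$-norm}
\label{sec:infty}

Let $Z,Z_1,\dots,Z_m$ be independent with the same law on $\mathcal{Z}$.
Write $L(g)=\mathbb{P}(f_g(Z)\le0)$ for the risk, $L_{\gamma,m}(g)$ for the
fraction of indices $i$ with $f_g(Z_i)<\gamma$, and
$D(\eta)=\max_k\eta\text{-}\dim(\G_k)$. We use the supremum inequality of
\cite[Theorem~22]{Gue07}, in the form recalled in \cite{Gue16}. It states
that, for fixed $\gamma\in(0,1]$ and $\delta\in(0,1)$, with probability at
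least $1-\delta$, all $g\in\G$ satisfy
\begin{equation}
\label{eq:supremum}
L(g)\le L_{\gamma,m}(g)+\sqrt{\frac2m\Big(
\ln\Cov_\infty\big(\tfrac\gamma2,\F_{\G,\gamma},2m\big)
+\ln\frac2\delta\Big)}+\frac1m.
\end{equation}
The master lemma then gives Theorem~2 of \cite{Gue16}, with smaller constants.

\begin{theorem}
Let $\G$ be as in Definition~\ref{def:classes}, $\gamma\in(0,1]$ and
$\delta\in(0,1)$. With probability at least $1-\delta$, all $g\in\G$ satisfy
\[
L(g)\le L_{\gamma,m}(g)+\sqrt{\frac2m\Big(\frac32\,C\,D\Big(\frac\gamma8\Big)
\ln^2\Big(\frac{44M_\G m}{\gamma}\Big)+\ln\frac2\delta\Big)}+\frac1m.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:decomposition}, the entropy in \eqref{eq:supremum} is at
most $\sum_k\ln\Pack_\infty(\gamma/2,\G_k,2m)$. By \eqref{eq:infinite} and
Remark~\ref{rem:range}, each term is at most
$D(\gamma/8)\log_2(16eM_\G m/\gamma)\ln(32M_\G m/\gamma)$. It remains to use
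$16e<44$ and $1/\ln2<3/2$.
\end{proof}

\section{Bound based on the $L_2$-norm}
\label{sec:two}

For its $L_2$ risk bounds, \cite{Gue16} combines the decomposition lemma with
the theorem of \cite{MenVer03}. The potential $\Phi$ proves that theorem too.
The comparison of the amount of shattering with a power of $|H|$ is taken from
\cite{MenVer03,RudVer06}.

\begin{theorem}[Mendelson-Vershynin bound with explicit constants]
\label{thm:MV}
Let $\F$, $\epsilon$ and $n$ be as in Lemma~\ref{lem:sauer}. For
$p\in[2,\infty)$,
\[
\Pack_p(\epsilon,\F,n)\le\Big(\frac{24M}{\epsilon}\Big)^{p^2d(\epsilon/24)}.
\]
\end{theorem}

\begin{proof}
Define random tests and $\Phi$ as before, now with $\eta=\epsilon/24$ and
$A=5(10M/\epsilon)^p$. Then \eqref{eq:mean} and \eqref{eq:potential} hold with
$d=d(\epsilon/24)$. Since $1+A\le5.04\,(10M/\epsilon)^p\le(24M/\epsilon)^p$,
it suffices to show that $\Phi(H)\ge|H|^{1/p}$ for every finite
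$\epsilon$-separated $H$.

Take a smallest counterexample $H$. Then $|H|\ge2$. Set
\begin{equation}
\label{eq:gain}
q_\pm=|H^\pm_\omega|/|H|,\qquad
\Gamma(\omega)=\big(q_+^{1/p}+q_-^{1/p}-1\big)_+.
\end{equation}
If $\Gamma(\omega)>0$, both sides are nonempty, hence smaller than $H$, and
\eqref{eq:potential} gives
\[
\Phi_\omega(H)\ge|H^+_\omega|^{1/p}+|H^-_\omega|^{1/p}-|H|^{1/p}
=\Gamma(\omega)|H|^{1/p}.
\]
So $\Phi_\omega(H)\ge\Gamma(\omega)|H|^{1/p}$ for every $\omega$.
Lemma~\ref{lem:gain} in the appendix states that $\E\Gamma\ge1/A$. By
\eqref{eq:mean}, $\Phi(H)\ge|H|^{1/p}$, a contradiction.
\end{proof}

With Lemma~\ref{lem:decomposition}, this gives, for
$0<\epsilon\le2M_\G\sqrt C$,
\[
\ln\Cov_2(\epsilon,\F_{\G,\gamma},m)
\le4C\,D\Big(\frac{\epsilon}{24\sqrt C}\Big)\ln\frac{24M_\G\sqrt C}{\epsilon}
\le20C\,D\Big(\frac{\epsilon}{96\sqrt C}\Big)\ln\frac{14M_\G\sqrt C}{\epsilon}.
\]
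The last expression is the entropy estimate that \cite{Gue16} inserts into
Dudley's chaining sum. The computations leading from there to its Theorems~4
and~5 apply unchanged.

\section{Conclusions and open questions}
\label{sec:conclusions}

The $L_p$-norm Sauer-Shelah lemma follows from the splitting inequality
\eqref{eq:split} and the choice of a good test by averaging. Summing
\eqref{eq:split} over sets of tests gives the classical $L_\infty$ bound, and
integrating it over random sequences of tests gives the dimension-free bound.
We have not optimized the constants. In particular, we leave open whether the
method can reduce the factor $p^2$ in Theorem~\ref{thm:MV} to $O(p)$ at a
scale independent of $p$.

\appendix
\section{Technical lemma}

This lemma plays the role of the small deviation lemma of \cite{MenVer03},
from which we take the use of two independent elements of $H$. The master
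lemma does not depend on it.

\begin{lemma}
\label{lem:gain}
Let $p\in[2,\infty)$ and $\eta=\epsilon/24$. Let $H\subset\F$ be finite and
$\epsilon$-separated for $d_{p,\tn}$, with $|H|\ge2$. Then the function
$\Gamma$ of \eqref{eq:gain} satisfies $5\,\E\Gamma\ge(\epsilon/(10M))^p$.
\end{lemma}

\begin{proof}
Draw $f$ and $f'$ independently and uniformly from $H$, and let $\|\cdot\|$ be
the $L_p$-norm with respect to this draw. Let $I_\omega$ be the indicator that
$\omega$ separates $f$ and $f'$. Put $q=\min(q_+,q_-)\le1/2$ and
$q_0=1-q_+-q_-$, so that $\|I_\omega\|=(2q_+q_-)^{1/p}\le(2q)^{1/p}$. Since
$2q\le(2q)^{1/p}$ and $2^{-1/p}\ge0.7$,
\[
\Gamma(\omega)+q_0\ge(q_+^{1/p}-q_+)+(q_-^{1/p}-q_-)\ge q^{1/p}-q
\ge\Big(2^{-1/p}-\frac12\Big)(2q)^{1/p}\ge\frac{\|I_\omega\|}5.
\]
Fix $t$ and integrate over $b\in[-M,M]$. We have
$|f(t)-f'(t)|\le2\eta+\int I_{(t,b)}\,db$. Also $\int q_0\,db\le2\eta$,
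because a function lies on neither side only when $b$ is within $\eta$ of its
value at $t$. By Minkowski's integral inequality,
\[
\sigma(t):=\|f(t)-f'(t)\|\le12\eta+5\int\Gamma(t,b)\,db
=\frac\epsilon2+10M\,\E_b\Gamma(t,b).
\]
The function $u=(\sigma-\epsilon/2)_+/(2M)$ takes its values in $[0,1]$, so
$u(t)^p\le u(t)\le5\,\E_b\Gamma(t,b)$. Hence
$\|u\|_{L_p(\mu)}^p\le5\,\E\Gamma$.

On the other hand, $f\ne f'$ with probability at least $1/2$, so
$\|\sigma\|_{L_p(\mu)}^p=\E\,d_{p,\tn}(f,f')^p\ge\epsilon^p/2$. Therefore
\[
0.7\,\epsilon\le\|\sigma\|_{L_p(\mu)}\le\frac\epsilon2+2M\|u\|_{L_p(\mu)},
\]
which gives $\|u\|_{L_p(\mu)}\ge\epsilon/(10M)$ and the claim.
\end{proof}

\end{document}
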